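# Mid-infrared spectrally pure single-photon generation at a continuum of wavelengths by exponential phase matching

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that collinear degenerate type-0 down-conversion can herald single photons of spectral purity arbitrarily close to 1, without narrowband filtering and whatever the group velocity of the pump. An exponential phase-matching function and a matched pump factorize the joint spectrum to all orders of dispersion. A poled crystal of length $O(\ln^2(1/\varepsilon))$ then gives purity at least $1-\varepsilon$. In OP-ZnSe this holds at every wavelength from 6806 nm to the transparency edge at 18 μm. At 6806 nm, a point previously excluded as singular, we prove a purity above 0.999 for a 200 mm crystal. We also determine the cost of a pump group-velocity mismatch. The best brightness of narrowband Gaussian photons is exponentially small, and the construction attains the optimal exponent in the high-fidelity limit.

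## I. Introduction

Single photons in the mid-infrared (MIR) band, about 2–20 μm, are of interest for gas sensing, low-light imaging and free-space communication. Photons from independent sources interfere well only if they are spectrally pure. For photons heralded from spontaneous parametric down-conversion (SPDC), this requires a factorable joint spectral amplitude (JSA).

The standard route is group-velocity matching (GVM), which places the pump velocity between the signal and idler velocities [1]. Experimentally, it has been realized in the near infrared [2] and refined by domain engineering and pump shaping [3,4]. Theoretically, McCracken et al. mapped MIR configurations up to 13 μm [5]. Cai, Tian and Jin surveyed 22 crystals and obtained purities of 0.97, 0.97 and 0.82 under three GVM conditions, at isolated wavelengths up to 11650 nm [6]. Huang et al. recently calculated 0.999 at 3113.8 nm for a domain-engineered waveguide [7]. When dispersion is linearized, only Gaussian pump and phase-matching functions factorize the JSA exactly [8]. Noncollinear [9] and counter-propagating [10] sources avoid the GVM restriction by changing the geometry.

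However, the collinear degenerate type-0 process has remained outside these methods, although it uses the largest nonlinear coefficient. Its two photons have the same group velocity, and Refs. [5,6] conclude that it does not give high purity. Later work found few-mode operation at the wavelength where the pump also has this velocity, called complete GVM [11]. Engineered type-0 waveguides have reached simulated purities of 0.90 at low gain [12] and 0.982 after numerical optimization [13].

In this work we show that this process has no purity ceiling and that the pump velocity need not be matched. Result 1 gives the general construction, with a finite crystal, binary domains and the full dispersion relation. Result 2 applies it to a continuous MIR range. Result 3 shows that pump GVM governs the brightness instead. All numbers derived below are evaluations of closed-form expressions; no simulation is used.

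## II. Theory

### A. The characteristics of the crystals

For bulk crystals we use a Sellmeier law

$$n^2(\omega)=A_0+\sum_j\frac{A_j\omega_j^2}{\omega_j^2-\omega^2},\qquad A_0,A_j>0,\tag{1}$$

with $k=\omega n/c$. Two standard consequences hold in a transparency window.

First, $n$ increases with $\omega$. The type-0 mismatch $k(\omega_s+\omega_i)-k(\omega_s)-k(\omega_i)$ is therefore positive.

Second, $k'$ is strictly convex. Partial fractions show that $\omega n^2$ maps the upper half-plane into itself, and hence so does $ck=\sqrt{\omega}\sqrt{\omega n^2}$. Every such function has the Nevanlinna representation [14]

$$k(\omega)=a_0+a_1\omega+\int\Big[\frac1{\xi-\omega}-\frac{\xi}{1+\xi^2}\Big]d\mu(\xi).$$

Here $\mu$ is a positive measure that vanishes on intervals where $k$ is real and analytic. Since $k$ is not linear,

$$k'''(\omega)=6\int\frac{d\mu(\xi)}{(\xi-\omega)^4}>0.\tag{2}$$

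### B. The theory of exponential phase matching

We use the low-gain, lossless, single-spatial-mode model of Ref. [6], with a general pump and a general nonlinearity profile. The biphoton state is

$$|\Psi\rangle\propto\iint d\omega_s\,d\omega_i\,f(\omega_s,\omega_i)\,\hat a_s^\dagger(\omega_s)\hat a_i^\dagger(\omega_i)|0\rangle ,$$

$$f=\alpha(u)\,\phi(\Delta k),\qquad \phi(\Delta k)=\int_{-L/2}^{L/2}g(z)e^{i\Delta kz}dz.\tag{3}$$

Here $\Delta k=k_p-k_s-k_i$, $\alpha$ is the pump envelope, and $\phi$ is the phase-matching function (PMF). The detunings from the central frequencies are $\nu_\mu=\omega_\mu-\omega_{\mu0}$ for $\mu=s,i$, and $u=\nu_s+\nu_i$. The profile satisfies $|g|\le1$, and a poled crystal has $g=\pm1$.

The photon frequencies range over compact intervals $B_s,B_i$, with the central frequencies in their interiors. The pump is confined to $|u|\le W\le W_0$. We write $\Omega$ for the part of $B_s\times B_i$ with $|u|\le W$. All wave numbers are smooth.

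The purity $P$ is the sum of the squared Schmidt weights of $f$. If $f$ has fidelity $F$ with a product state, the largest weight is at least $F$, so $P\ge F^2$. The pair probability per unit pump energy is proportional to the brightness

$$N=\frac{\iint|f|^2d\omega_sd\omega_i}{\int|\alpha|^2du}.$$

We replace the three GVM conditions by the following assumptions.

**(i)** The photons have equal group velocities: $k_s'(\omega_{s0})=k_i'(\omega_{i0})\equiv k_0'$.

**(ii)** Their dispersion curves bend the same way. That is, for one sign $\chi=\pm1$ and some $b>0$,

$$D_\mu(\nu)\equiv\chi\big[k_\mu(\omega_{\mu0})+k_0'\nu-k_\mu(\omega_{\mu0}+\nu)\big]\ge b\nu^2\quad\text{on }B_\mu.\tag{4}$$

**(iii)** The process is quasi-phase-matched: $0<\Delta_{\min}\le|\Delta k|\le\Delta_{\max}$ on $\Omega$ for $W=W_0$.

For degenerate type-0 or type-I SPDC, (i) is automatic, and (ii) holds on a band around any frequency with nonzero group-velocity dispersion. Nothing is assumed about the pump velocity.

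Let $G=\min_\Omega\chi\Delta k$. Substituting Eq. (4) gives the exact decomposition

$$\chi\Delta k-G=K(u)+D_s(\nu_s)+D_i(\nu_i),\tag{5}$$

where $K(u)=\chi[k_p(\omega_{p0}+u)-k_0'u]+\text{const}$. The left side vanishes somewhere on $\Omega$ and $D_\mu\ge0$, so $\min K\le0$. Consequently $\max K$ is at most the variation of $k_p-k_0'u$ across the pump window.

Choose a length $\ell$ and put $q=\ell(\chi\Delta k-G)$, which is nonnegative on $\Omega$. Take

$$\alpha(u)=e^{\ell K(u)}\quad(|u|\le W),\qquad \psi_\mu(\nu)=e^{-\ell D_\mu(\nu)}.\tag{6}$$

Then, on $\Omega$,

$$\boxed{\alpha(u)\,e^{-q}=\psi_s(\nu_s)\,\psi_i(\nu_i).}\tag{7}$$

An exponential PMF thus factorizes the JSA with no expansion of the dispersion. Assumptions (i) and (ii) localize both factors, so the pump window removes only a small tail.

The PMF needs to be exponential only for $q\ge0$. Reversing the crystal if $\chi=-1$, we may write $e^{i\chi\Delta kz}$ in Eq. (3). The infinite Lorentzian grating $g=e^{-iGz}/(1+z^2/\ell^2)$ then gives $\phi=\pi\ell e^{-|q|}$, as required.

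Equation (7) has a counterpart in transverse optics. The double-Gaussian approximation replaces the sinc of a quadratic mismatch by an exponential, and is separable for one pump waist [15]. Here the exponential is built into the crystal. There is no conflict with Ref. [8], which assumes linear dispersion and unequal photon velocities.

## III. Calculation

### A. Poled crystals of finite length

**Result 1.** *Assume (i)–(iii). There is a constant $C$, depending only on the dispersion and the bands, with the following property. For every $0<\varepsilon<1/2$, a pump of the form (6) and a domain pattern $g=\pm1$ give*

$$P\ge1-\varepsilon\qquad\text{with}\qquad L\le C\ln^2(1/\varepsilon).$$

*Every domain is wider than $1/[C\ln^2(1/\varepsilon)]$.*

We construct a finite profile, convert it to domains, and bound the purity. Below, $C$ and $c_1$ denote positive constants that may change from line to line.

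*Finite profile.* Let $r\ge4$ be an even integer satisfying

$$\ell\Delta_{\min}\ge5r.\tag{8}$$

With $\operatorname{sinc}\xi=\sin\xi/\xi$ and $J_r=\int_{\mathbb R}\operatorname{sinc}^r\xi\,d\xi$, define

$$\rho(\xi)=\frac{\operatorname{sinc}^r(\xi+\pi)}{J_r},\qquad \Phi(q)=\int_{-\infty}^q\rho(\xi)e^{\xi-q}d\xi .$$

The function $\rho$ is a probability density. Its transform $\hat\rho(\zeta)=\int\rho(\xi)e^{-i\xi\zeta}d\xi$ therefore has modulus at most 1. Up to a phase, $\hat\rho$ is an $r$-fold convolution of rectangles, so it vanishes for $|\zeta|>r$. The transform of $\Phi$ is $\hat\rho(\zeta)/(1+i\zeta)$, where the denominator is the factor familiar from focused-beam theory [16].

Set

$$g_0(z)=\frac12\operatorname{Re}\frac{\hat\rho(z/\ell)\,e^{-iGz}}{1+iz/\ell},\qquad L=2r\ell.\tag{9}$$

Then $|g_0|\le1/2$, and Fourier inversion gives its PMF:

$$\phi_0=\frac{\pi\ell}{2}\big[\Phi(q)+\Phi(q')\big],\qquad q'=-\ell(\chi\Delta k+G).\tag{10}$$

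Let $T(y)=J_r^{-1}\int_y^\infty\operatorname{sinc}^r\xi\,d\xi$. For $\xi\ge\pi$ we have $|\operatorname{sinc}\xi|<0.2173$. Also $\int_\pi^\infty\operatorname{sinc}^2\xi\,d\xi=\pi/2-\operatorname{Si}(2\pi)<0.153$. Hence

$$T(\pi)\le T_r\equiv0.153\,(0.2173)^{r-2}/J_r.$$

The inequality $\operatorname{sinc}^r\xi\ge1-r\xi^2/6$ gives $J_r\ge3.2/\sqrt r$, and $J_r\le J_2=\pi$. Thus $(0.2173)^r\le T_r<0.005$.

For $q\ge0$, splitting the integral for $\Phi$ at zero gives

$$0\le\Phi(q)-c_re^{-q}\le T_r,\qquad c_r=\int_{-\infty}^0\rho\,e^{\xi}d\xi\ge0.99\,e^{-\pi}.\tag{11}$$

The bound on $c_r$ holds because $\rho$ is symmetric about $-\pi$ and has mass at least $1-2T_r$ on $[-2\pi,0]$.

For the second term of Eq. (10), put $Y=\ell\Delta_{\min}$. Since $\Delta k$ has one sign on $\Omega$, we have $|q'|\ge2Y$. If $q'<0$, then $\Phi(q')\le T(2Y-\pi)$. If $q'>0$, splitting at $\xi=Y$ gives $\Phi(q')\le e^{-Y}+T(Y+\pi)$. In both cases Eq. (8) yields

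$$\Phi(q')\le e^{-Y}+\frac{Y^{1-r}}{(r-1)J_r}\le0.01\,T_r.\tag{12}$$

*Binary domains.* Divide the crystal into equal cells of length $d$, with $1\le d\,\Delta_{\max}\le2$. On each cell and for each $m\ge1$, there is a function $g=\pm1$ with at most $m$ sign changes whose moments of orders $0,\dots,m-1$ equal those of $g_0$.

This is a classical fact about Markov's moment problem [17], and we recall the argument. The moment vectors of orders $0,\dots,m$ of real functions with $|g|\le1$ form a compact convex set. Fix the first $m$ coordinates and maximize the last. A supporting hyperplane at this boundary point gives a nonzero polynomial $Q$ of degree at most $m$ for which $g$ maximizes $\int Qg$. Therefore $g=\operatorname{sign}Q$.

Expand $e^{i\chi\Delta kz}$ about the center of each cell. The first $m$ terms integrate to zero against $g-g_0$, and the remainder is at most $1/m!$. Thus $|\phi-\phi_0|\le2L/m!$ on $\Omega$. Choose the smallest $m$ with $m!\ge255\,r/T_r$, so that $m=O(r)$. The error is then at most $0.01\,T_r\,\pi\ell/2$.

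Combining this with Eqs. (10)–(12), and putting $A=\pi\ell c_r/2\ge\ell/15$, we obtain

$$\big|\phi/A-e^{-q}\big|\le\delta_r\equiv\frac{3.7\,(0.2173)^{r-2}}{J_r}\quad\text{on }\Omega.\tag{13}$$

This bound includes all grating harmonics and the crystal ends.

To bound the domain widths, reverse one domain $I$ within a cell. The new pattern is the sign of a polynomial $Q$ of degree at most $m-1$. Moment matching gives

$$\int|Q|-2\int_I|Q|=\int Qg=\int Qg_0\le\frac12\int|Q|.$$

Expansion in Legendre polynomials gives $\max|Q|^2\le(m^2/d)\int Q^2$, and hence $\max|Q|\le(m^2/d)\int|Q|$. It follows that $|I|\ge d/(4m^2)$.

*Purity.* Put $Z_\mu=\int_{B_\mu}\psi_\mu^2$ and define

$$\varepsilon_1=\frac{1}{Z_sZ_i}\iint_{|u|>W}\psi_s^2\psi_i^2,\qquad 
\varepsilon_2=\frac{\delta_r^2\,|B_s|}{Z_sZ_i}\int_{-W}^{W}\alpha^2du.\tag{14}$$

Outside $\Omega$, $f=0$. Inside $\Omega$, Eqs. (7) and (13) give $|f/A-\psi_s\psi_i|\le\delta_r\alpha$. Therefore

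$$\|f/A-\psi_s\psi_i\|^2\le(\varepsilon_1+\varepsilon_2)Z_sZ_i.$$

The fidelity with $\psi_s\psi_i$ is at least $1-\varepsilon_1-\varepsilon_2$, so

$$P\ge1-2(\varepsilon_1+\varepsilon_2).\tag{15}$$

Smoothness gives $D_\mu\le C\nu^2$, so $Z_\mu\ge c_1\ell^{-1/2}$ for large $\ell$. Equation (4) then gives

$$\varepsilon_1\le Ce^{-b\ell W^2}.\tag{16}$$

Whenever $\varepsilon_1+\varepsilon_2\le1/2$, the triangle inequality also gives

$$N\ge \frac{c_1A^2Z_sZ_i}{\int\alpha^2du}\ge \frac{c_1\ell}{\int\alpha^2du}.\tag{17}$$

Finally, fix $W$ small enough that $\max K\le\Delta_{\min}/10$. Let $r$ be the largest even integer allowed by Eq. (8). Since $0.2173<e^{-1.5}$,

$$\varepsilon_2\le C\ell^2e^{-0.6\ell\Delta_{\min}}\,e^{0.2\ell\Delta_{\min}}.$$

Both errors decrease exponentially in $\ell$. We may therefore take $\ell$, $r$ and $m$ to be $O(\ln(1/\varepsilon))$, which proves Result 1. ∎

### B. Wavelength degenerate case

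**Result 2.** *Consider type-0 SPDC in a crystal that can be poled and obeys Eq. (1). Let $\omega_-$ be its infrared transparency edge. Suppose that $k'(\omega_T)=k'(2\omega_T)$ for some $\omega_T>\omega_-$, and that the window extends beyond $2\omega_T+\omega_-$. Then Result 1 holds at every degenerate frequency $\omega_0$ with $\omega_-<\omega_0\le\omega_T$. The purity counts every pair whose two photons lie in the transparency window.*

Take $B_s=B_i=[\omega_-,2\omega_T]$ and $W_0=\omega_-$. By energy conservation, these bands contain all such pairs. Assumption (i) is automatic, and (iii) follows from Sec. II A.

By Eq. (2), $k''<0$ on $[\omega_-,\omega_T]$ and $k'<k'(\omega_T)$ on $(\omega_T,2\omega_T)$. With $\chi=1$, the derivative $D'(\nu)=k'(\omega_0)-k'(\omega_0+\nu)$ therefore has the sign of $\nu$ inside the band, and $D''(0)>0$. Compactness gives (ii). ∎

For OP-ZnSe, $\omega_T$ corresponds to 6806 nm and $\omega_-$ to 18 μm [6]. This is the range stated in the abstract. We now evaluate Eq. (15) in two examples.

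*OP-ZnSe at 6806 nm.* We use the fit [18], with $\lambda$ in μm,

$$n^2=1+\frac{4.45813734\lambda^2}{\lambda^2-0.200859853^2}+\frac{0.467216334\lambda^2}{\lambda^2-0.391371166^2}+\frac{2.89566290\lambda^2}{\lambda^2-47.1362108^2}.$$

Measure frequencies in units of $\omega_0$ and put $x=\omega/\omega_0$. The band is $0.378\le x\le2$. The group indices are $n_g(1)=2.4508689$ and $n_g(2)=2.4508652$, which reproduces the GVM point of Ref. [6].

Choose $\ell=10$ mm, $r=10$ and $W=W_0=1/3$. Then $L=200$ mm, and the pump spans 2917–4084 nm. Table I lists

$$E(x)=2\ell D=\frac{4\pi\ell}{\lambda_0}\big[n(1)+n_g(1)(x-1)-x\,n(x)\big].$$

**Table I.** Dispersion values for OP-ZnSe with $\lambda_0=6806$ nm and $\ell=10$ mm.

| $x$ | $n(x)$ | $E(x)$ | $E(x)/(x-1)^2$ |
|---|---|---|---|
| 0.8 | 2.4148139 | 11.17 | 279.1 |
| 1 | 2.4226296 | 0 | 201.1 (limit) |
| 1.3 | 2.4286587 | 11.71 | 130.1 |
| 5/3 | 2.4328172 | 34.10 | 76.7 |
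| 2 | 2.4355760 | 43.33 | 43.3 |
| 7/3 | 2.4380380 | 31.38 | 17.7 |

The ratio $D/\nu^2=-\int_0^1(1-\xi)k''(\omega_0+\xi\nu)\,d\xi$ is decreasing by Eq. (2). Each entry in the last column therefore bounds $E$ on a whole interval. The first two rows give

$$Z\ge\tfrac12\sqrt{\tfrac{\pi}{280}}\operatorname{erf}(0.2\sqrt{280})+\tfrac12\sqrt{\tfrac{\pi}{202}}\operatorname{erf}(\sqrt{202})>0.115.$$

Pairs with both frequencies below 1.3 contribute to $\varepsilon_1$ at most

$$\frac{\pi}{130Z^2}\operatorname{erfc}(\sqrt{65}/3)<2.9\times10^{-4}.$$

Since $E$ increases on $[1,2]$, the remaining pairs contribute at most

$$\frac2Z\Big[0.25\,e^{-11.7}+\int_{0.55}^\infty e^{-43\xi^2}d\xi\Big]<0.4\times10^{-4}.$$

The pump exponent is $2\ell K(u)=E(2)-E(2+u)+2\ell K(0)$. It is convex, because the pump lies on the normal side of the zero-dispersion wavelength, about 4.8 μm. Convexity and $\min K\le0$ give $2\ell K(0)\le|E'(2)|/3<0.03$. Bounding the exponent by its two chords yields

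$$\int\alpha^2du\le\frac{e^{0.03}}3\Big(\frac{e^{11.95}}{11.95}+\frac{e^{9.23}}{9.23}\Big)<5000.$$

The central mismatch is 23.9 mm$^{-1}$ and exceeds $G$ by $K(0)$, so $\ell\Delta_{\min}>230$ and Eq. (8) holds. With $J_{10}=15619\pi/36288$ we have $\delta_{10}<1.37\times10^{-5}$. Since $|B_s|<1.63$, this gives $\varepsilon_2<1.2\times10^{-4}$. Thus, with the full Sellmeier dispersion,

$$P\ge0.9991.\tag{18}$$

*Lithium niobate waveguide at 2090 nm.* Houde et al. [12] designed a 10 mm waveguide with complete GVM, $\beta_s=k_s''=650$ fs²/mm and $\beta_p=k_p''=50$ fs²/mm. We use their second-order dispersion model. Here $\chi=-1$, $D=\beta_s\nu^2/2$ and $K=-\beta_pu^2/2$.

Since $\beta_p<\beta_s/2$, Eq. (5) is nonnegative on the whole plane. The pump (6) is then an ordinary Gaussian and needs no window, and the infinite Lorentzian grating gives exactly $P=1$.

For a finite device, take $r=8$ and $\ell=0.625$ mm, so that $L=10$ mm. The pump duration is 9.3 fs. Take $|\nu_\mu|\le0.45$ rad/fs and $W=0.9$ rad/fs, so that $\varepsilon_1=0$. Equation (8) holds for any nominal poling period below 30 μm.

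We have $J_8=151\pi/315$, $\delta_8<2.6\times10^{-4}$, $Z^2>0.0077$ and $\int\alpha^2du<0.32$. Hence $\varepsilon_2<2.6\times10^{-6}$, and in this model

$$P>0.99999.\tag{19}$$

### C. Brightness

Consider degenerate SPDC with $k_s=k_i=k$ under (i)–(iii). Put

$$a=k_p'(2\omega_0)-k'(\omega_0),\qquad\beta=|k''(\omega_0)|.$$

The Gaussian product state of rms bandwidth $\sigma$ is $\Gamma_\sigma\propto\exp[-(\nu_s^2+\nu_i^2)/4\sigma^2]$. Let $\mathcal B(\sigma,\varepsilon)$ be the supremum of $N/L$ over all lengths, pumps and profiles $|g|\le1$ whose JSA has fidelity at least $1-\varepsilon$ with $\Gamma_\sigma$.

**Result 3.** *(a) If $a=0$, any fixed purity below 1 is attained for arbitrarily large $L$ with $N\ge c_1(L/\ln L)^{3/2}$. Here $c_1$ depends on the purity.*

*(b) If $a\ne0$, then*

$$-\ln\mathcal B(\sigma,\varepsilon)=\big[4+o(1)\big]\frac{|a|}{\beta\sigma}\sqrt{\ln(1/\varepsilon)}.\tag{20}$$

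*Precisely, the upper and lower limits as $\sigma\to0$ of $-\beta\sigma\ln\mathcal B/(|a|\sqrt{\ln(1/\varepsilon)})$ both tend to 4 as $\varepsilon\to0$.*

For comparison, with linear dispersion and unequal photon velocities, Parseval's identity gives $N\le2\pi L/|k_s'-k_i'|$. The brightness in (a) thus grows faster with length than under the three usual GVM conditions.

*Complete GVM.* Take $W=y/\sqrt\ell$, with $y$ fixed and large enough to make Eq. (16) small. Since $a=0$, we have $\max K\le CW^2$, so $\int\alpha^2du\le C\ell^{-1/2}$. Then $\varepsilon_2\le C\delta_r^2\sqrt\ell$, which tends to zero for a suitable $r=O(\ln\ell)$. Equation (17) gives $N\ge c_1\ell^{3/2}$, proving (a).

*Attaining Eq. (20).* Introduce

$$\ell=\frac1{2\beta\sigma^2},\quad U=\frac{\nu_s+\nu_i}{\sqrt2\,\sigma},\quad V=\frac{\nu_s-\nu_i}{\sqrt2\,\sigma},\quad\gamma=\frac{|a|}{\sqrt2\,\beta\sigma}.$$

In these variables the normalized target is $\Gamma=(2\pi)^{-1/2}e^{-(U^2+V^2)/4}$. As $\sigma\to0$, the normalized $\psi_s\psi_i$ converges to $\Gamma$ in norm, by Eq. (4) and dominated convergence.

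Use the pump window $|U|\le y=\sqrt{2\ln(1/\varepsilon)}$. Then $\varepsilon_1\to\operatorname{erfc}(y/\sqrt2)<\varepsilon$, and $\ell\max K\le2y\gamma+O(1)$. Taking $r$ to be a large multiple of $\gamma$ makes $\varepsilon_2\to0$. Equation (8) permits this because $\ell\propto\gamma^2$. Equation (17) now gives

$$-\ln\mathcal B\le4\gamma\sqrt{2\ln(1/\varepsilon)}+O(\ln\gamma).\tag{21}$$

*Optimality.* The idea is that each pump frequency forces the PMF to decay over a short range of mismatch, and these decays multiply across the pump band.

Take any admissible source, with $\int|\alpha|^2du=1$. Fix a small $\varepsilon$ and set

$$R=\big\lfloor\sqrt{\ln(1/\varepsilon)}\big\rfloor,\qquad y^2=2\ln(1/\varepsilon)-6R .$$

In the rest of the proof, $C$ and $c_1$ are absolute constants. The $o(1)$ terms refer to $\sigma\to0$ and are uniform over sources.

Write $\ell\chi\Delta k=t(U)+S(U,V)$, where $S$ is even in $V$ and $S(U,0)=0$. For $|U|\le y$ and $|V|\le\gamma^{2/3}$, all detunings tend to zero. Therefore

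$$|t'(U)|=\gamma\,[1+o(1)],\qquad\partial_VS=\tfrac12V\,[1+o(1)].$$

In particular, $S$ covers $[0,4y\gamma]$ for small $\sigma$, with $|dV|=[1+o(1)]S^{-1/2}dS$.

Regard $\phi$ as a function of $\ell\chi\Delta k$, and let $M_j$ be the integral of $|\phi|^2$ over $[j,j+1)$. Parseval's identity gives $M_j\le2\pi\ell L$.

The normalized modulus $\tilde f=\sigma|f|/\sqrt N$ satisfies $\iint(\tilde f-\Gamma)^2dU\,dV\le2\varepsilon$. Let $w(U)=(2\pi)^{-1/2}e^{-U^2/2}$. Call $U\in[-y,y]$ *good* if

$$\int(\tilde f-\Gamma)^2dV\le e^{-2R}w(U).$$

The other points of $[-y,y]$ have total length at most $2\varepsilon e^{2R}/w(y)<6e^{-R}$.

Let $U$ be good, with $t(U)\in[j,j+1)$. The condition $t+S\in[j+2,j+3)$ selects a unit interval of $S$ inside $[1,3]$. There $\int\Gamma^2dV\ge c_1w(U)$. For large $R$, the triangle inequality gives

$$\frac{\sigma^2|\alpha|^2}{N}M_{j+2}\ge c_1w(U).\tag{22}$$

For $j+R\le j'\le j+3y\gamma$, the condition $t+S\in[j',j'+1)$ implies $R-1\le S\le j'-j+1$. There $\int\Gamma^2dV\le Ce^{-2R}w(U)$. The triangle inequality now gives

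$$\frac{\sigma^2|\alpha|^2}{N}\frac{M_{j'}}{\sqrt{j'-j+1}}\le Ce^{-2R}w(U).$$

Dividing by Eq. (22) eliminates the pump:

$$M_{j'}\le C\sqrt{j'-j}\;e^{-2R}M_{j+2}.\tag{23}$$

The range of $t$ contains $H=2y\gamma[1+o(1)]$ intervals $[j,j+1)$. Retain those in which at least half of the length comes from good $U$. At most $13\gamma e^{-R}\le7He^{-R}$ intervals are discarded. Selecting every $R$th retained interval gives $j_0<\dots<j_h$, with gaps at least $R$ and

$$h\ge H(1-7e^{-R})/R-1\ge H/(2R).$$

The mean gap is thus at most $2R$. Apply Eq. (23) successively with $j=j_l$ and $j'=j_{l+1}+2$. The arithmetic–geometric mean inequality gives

$$M_{j_h+2}\le2\pi\ell L\,\big(C\sqrt R\,e^{-2R}\big)^h.$$

The good points belonging to the last interval have length at least $\sigma/(2\gamma)$ in $u$. Integrating Eq. (22) over them and using $\int|\alpha|^2du=1$ gives $N\le C\sigma\gamma M_{j_h+2}/w(y)$. Hence

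$$\liminf_{\sigma\to0}\frac{-\ln\mathcal B}{\gamma}\ge4y\,(1-7e^{-R})\Big[1-\frac{\ln(C\sqrt R)}{2R}\Big].$$

As $\varepsilon\to0$, the right side is asymptotic to $4\sqrt{2\ln(1/\varepsilon)}$. Together with Eq. (21), this proves (b). ∎

### D. Hong–Ou–Mandel interference

Degenerate type-0 photons share a mode and must be separated before heralding. Reverse Hong–Ou–Mandel (HOM) interference does this deterministically [12,19]. Two identical sources in modes $\hat a,\hat b$ are pumped with opposite signs and combined on a balanced beam splitter with outputs $\hat c,\hat d$:

$$\hat a^\dagger(\omega)\hat a^\dagger(\omega')-\hat b^\dagger(\omega)\hat b^\dagger(\omega')=\hat c^\dagger(\omega)\hat d^\dagger(\omega')+\hat d^\dagger(\omega)\hat c^\dagger(\omega').$$

Since $f$ is symmetric, each output receives one photon and the JSA is unchanged.

The same symmetry gives a two-fold HOM visibility of 100%. For two independent identical heralded sources, the four-fold coincidence probability is $(1-P)/2$ at zero delay and $1/2$ at large delay. The visibility therefore equals $P$. It is at least 99.91% in the first example and 99.999% in the second.

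## IV. Discussion

Table II compares the results with earlier collinear designs.

**Table II.** Earlier entries are simulated values. The present entries are proved lower bounds within the stated models.

| Work | Process | Photon wavelength | Purity |
|---|---|---|---|
| Cai, Tian and Jin [6] | type-II | isolated values, 1224–11650 nm | 0.82–0.97 |
| Huang et al. [7] | type-II | 3113.8 nm | 0.999 |
| Houde et al. [12] | type-0 | 2090 nm | 0.90 at low gain |
| Mundhra et al. [13] | type-0 | one optimized design | 0.982 |
| Eq. (19), second-order dispersion | type-0 | 2090 nm | > 0.99999 |
| Eq. (18), full dispersion | type-0 | 6806 nm | ≥ 0.9991 |
| Result 2, full dispersion | type-0 | every value from 6806 nm to the 18 μm edge | ≥ $1-\varepsilon$, any $\varepsilon$ |

Result 1 also covers nondegenerate type-II processes satisfying (i)–(iii). It persists if the JSA carries positive continuous factors depending on one frequency each, such as field normalizations or those from Miller's rule. These factors are absorbed into $\psi_s$, $\psi_i$ and $\alpha$, and change the error bounds by at most a constant factor. The construction does require domain patterning, so it does not apply to birefringent crystals that cannot be poled.

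The main cost is brightness. By Result 3, the useful tuning range is roughly $|a|\lesssim\beta\sigma$. Far outside it, nearly pure Gaussian photons can be produced, but no pump or domain pattern makes them bright.

The examples are designed for a short proof and are not optimized for yield. In the ZnSe design, $A$ is of order 1 mm, against $2L/\pi\approx130$ mm for periodic poling. Its pump is also about $10^5$ times more intense at the blue edge than at the center, and its domains are much narrower than the nominal period. The waveguide design avoids the pump penalty, although its short pulse would in practice require the full $K(u)$ in Eq. (6). Absorption, diffraction, fabrication errors, pump self-mixing and high-gain effects lie outside the model.

## V. Conclusion

An exponential PMF with a matched pump factorizes the JSA to all orders of dispersion. When the photons have equal group velocities and dispersion of the same sign, a poled crystal of length $O(\ln^2(1/\varepsilon))$ gives purity at least $1-\varepsilon$ for any pump velocity. Degenerate type-0 SPDC in OP-ZnSe can therefore give arbitrarily pure heralded photons from 6806 nm to the 18 μm edge, with $P\ge0.9991$ at 6806 nm for a 200 mm crystal. In this process a pump velocity mismatch limits the brightness, with the exponent given by Eq. (20), but sets no limit on the purity.
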